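\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ent}{\operatorname{Ent}_{\psi_\infty}}

\title{The optimal linear drift of a hypoelliptic diffusion\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guillin and Monmarch\'e on the fastest Ornstein-Uhlenbeck process with a given Gaussian equilibrium and a given amount of noise. The eigenvalues of the drift are chosen first, and one integration by parts produces the process. When they are equally spaced, the process coincides at regular times with a reversible one, which yields the entropy estimates with no hypocoercive computation.
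\end{abstract}

\section{Introduction}

A Markov Chain Monte Carlo method approximates a Gibbs law on $\R^N$, with density proportional to $e^{-V}$, by running an ergodic process that leaves this law invariant. The usual choice is the reversible diffusion
\[
\dd X_t=-\nabla V(X_t)\,\dd t+\sqrt2\,\dd B_t ,
\]
and one would like to know how much can be gained by using another process.

For $V(x)=\frac12x^TSx$ and linear drifts the answer is known. The reversible diffusion converges at a rate equal to the smallest eigenvalue of $S$. If only the drift is modified, the best rate is the mean of the eigenvalues, by results of Hwang, Hwang-Ma and Sheu \cite{HHS} and of Leli\`evre, Nier and Pavliotis \cite{LNP} (see also \cite{WHC}). Guillin and Monmarch\'e \cite{GM} let the diffusion matrix vary too, under a bound on its trace, and proved that the best rate is then the largest eigenvalue.

Their proof fixes the diffusion matrix and looks for an antisymmetric correction of the drift which moves the eigenvalues to the right place. This step is taken from \cite{LNP}, where one builds by induction an orthonormal basis in which a symmetric matrix has constant diagonal, and then solves a Lyapunov equation. The shortest version of it that we know is due to Zhu, Marzouk, Spiliopoulos and Zhang \cite{ZMSZ} (see also \cite{CLY}), who keep the basis and choose the correction that makes the matrix triangular. Going from the spectrum to a convergence estimate is a separate task. In \cite{GM} it requires a modified Fisher information and a preliminary elliptic phase. Arnold and Signorello \cite{AS} remove this phase, for convergence in $L^2$, by combining the matrices of \cite{LNP} with a theorem on propagator norms from \cite{ASS}.

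In the present work we go in the opposite order and start from the eigenvalues. The drift will be the operator $\dd/\dd s$ acting on the solutions of a scalar differential equation, viewed as a subspace of $L^2(0,\infty)$. Since $2\int_0^\infty ff'=-f(0)^2$, its symmetric part has rank one, whatever the equation. So there is no correction to find and no diagonal to equalize: any orthonormal basis will do, up to a rotation that points the noise in the right direction. As the eigenvalues are free, we can also make $e^{\tau A}$ a multiple of the identity, for the drift matrix $A$ and a given time $\tau$. The entropy estimate is then that of a reversible process.

The device behind this construction is classical. It is the shift model of a dissipative operator \cite{NF}, and it underlies the Laguerre and Kautz filters of systems theory \cite{HVW}. We have not seen it, or the above choice of eigenvalues, applied to the present problem. The easy half of the theorem, namely the upper bound, is the trace argument of \cite{LNP,GM}.

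The results are stated in Section 2 and proved in Section 3. Section 4 works out the two-dimensional case.

\subsubsection*{Notations}

Matrices are real and of size $N\times N$, with $N\geq1$, and vectors are columns. We write $\sigma(A)$ for the spectrum of $A$ and $\|A\|_F=\sqrt{\Tr(A^TA)}$ for its Frobenius norm. An inequality between symmetric matrices is meant in the sense of quadratic forms. A symmetric positive definite matrix $S$ is fixed throughout, with
\[
\lambda=\max\sigma(S),\qquad \mu=\min\sigma(S),
\]
and $v$ is a unit vector such that $Sv=\lambda v$. Finally, $\psi_\infty$ denotes the centered Gaussian law with covariance $S^{-1}$, as well as its density.

\subsubsection*{Basic facts about Ornstein-Uhlenbeck processes}

Given a matrix $A$ and a symmetric matrix $D\geq0$, the Ornstein-Uhlenbeck process (OUP) with drift $A$ and diffusion matrix $D$ solves $\dd X_t=AX_t\,\dd t+\sqrt{2D}\,\dd B_t$. Its generator and the Lebesgue adjoint of this generator are
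\[
L_{A,D}f=(Ax)^T\nabla f+\nabla\cdot(D\nabla f),\qquad
L'_{A,D}\psi=\nabla\cdot(D\nabla\psi-\psi Ax).
\]
The law $\psi_\infty$ is invariant when $L'_{A,D}\psi_\infty=0$, which we assume for the rest of this paragraph. The facts below are standard, and only Theorem \ref{thm2} uses them.

Solving the equation gives $X_t=e^{tA}X_0+G_t$, where $G_t$ is centered, Gaussian and independent of $X_0$. By invariance, its covariance is $S^{-1}-e^{tA}S^{-1}e^{tA^T}$. Hence, conditionally on $X_0=x$,
\begin{equation}\label{kernel}
X_t\sim\mathcal N\big(e^{tA}x,\ S^{-1}-e^{tA}S^{-1}e^{tA^T}\big).
\end{equation}
Let $L^*_{A,D}$ be the adjoint of $L_{A,D}$ in $L^2(\psi_\infty)$. If $X_0$ has density $h$ with respect to $\psi_\infty$, then $X_t$ has density $e^{tL^*_{A,D}}h$. By Jensen's inequality, the entropy
\[
\ent(h)=\int h\ln h\,\dd\psi_\infty-\Big(\int h\,\dd\psi_\infty\Big)\ln\Big(\int h\,\dd\psi_\infty\Big)
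\]
does not increase along this evolution.

For $A=-DS$ the process is reversible, that is $L^*_{A,D}=L_{A,D}$. If moreover $D\geq rS^{-1}$ with $r>0$, then for all $t\geq0$ and all $h>0$ with finite entropy,
\begin{equation}\label{lsi}
\ent\big(e^{tL_{-DS,D}}h\big)\leq e^{-2rt}\ent(h).
\end{equation}
This is the semigroup form of the Gaussian logarithmic Sobolev inequality $\ent(h)\leq\frac12\int h^{-1}(\nabla h)^TS^{-1}\nabla h\,\dd\psi_\infty$, see \cite[Proposition 5.5.1 and Theorem 5.2.1]{BGL}.

\section{Main results}

As in \cite{GM}, the admissible processes and their rates are defined by
\begin{align*}
\mathcal I(S)&=\big\{(A,D):\ D=D^T\geq0,\ \Tr D\leq N,\ L'_{A,D}\psi_\infty=0\big\},\\
\rho(A)&=\min\{-\Re(z):\ z\in\sigma(A)\}.
\end{align*}
The first statement is the main theorem of \cite{GM}.

\begin{thm}\label{thm1}
For every symmetric positive definite matrix $S$,
\[
\max\{\rho(A):\ (A,D)\in\mathcal I(S)\}=\max\sigma(S).
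\]
\end{thm}

To see what an optimal process may look like, consider the reversible OUP with drift $-\lambda I_N$ and diffusion matrix $\lambda S^{-1}$. By \eqref{lsi} it converges at the optimal rate, with no prefactor. It is not admissible unless $S=\lambda I_N$, because $\lambda\Tr S^{-1}>N$ otherwise. However, in view of \eqref{kernel}, the next result provides an admissible process which has the same transitions, up to a sign, at all multiples of an arbitrarily small time $\tau$.

\begin{thm}\label{thm2}
For every $\tau>0$ there is $(A,D)\in\mathcal I(S)$, with $D=Nvv^T$, such that
\begin{equation}\label{period}
e^{\tau A}=(-1)^{N-1}e^{-\lambda\tau}I_N,\qquad
\|A\|_F^2\leq\frac\lambda\mu\Big(2N^2\lambda^2+\frac{\pi^2N^3}{3\tau^2}\Big),
\end{equation}
and such that, for all $t\geq0$ and all $h>0$ with finite entropy,
\begin{equation}\label{decay}
\ent\big(e^{tL^*_{A,D}}h\big)\leq e^{-2\lambda(t-\tau)}\ent(h).
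\end{equation}
For $\tau=1/(2\lambda)$ we have $\|A\|_F\leq4N^{3/2}\sqrt{\lambda^3/\mu}$ and, for all $t\geq t_0>0$,
\begin{equation}\label{warm}
\ent\big(e^{(t-t_0)L^*_{A,D}}e^{t_0L_{-S,I_N}}h\big)\leq\frac1{2t_0\mu}\,e^{-2\lambda(t-t_0)}\ent(h).
\end{equation}
\end{thm}

\noindent\textbf{Remarks:}
\begin{itemize}
\item The second theorem of \cite{GM} makes two assertions. One is \eqref{warm} with an extra factor $C$, for any given $C>1$. The other is \eqref{warm} with an extra factor $2$, together with $\|A\|_F\leq4N^2\sqrt{\lambda^3/\mu}$. Both follow from Theorem \ref{thm2}, with a single pair $(A,D)$.
\item Estimate \eqref{decay} needs no elliptic phase, and its prefactor $e^{2\lambda\tau}$ is as close to $1$ as we wish. For convergence in $L^2$, such a prefactor was first obtained in \cite[Theorem 3.1]{AS}, also with a drift of order $N^{3/2}$. Our proof covers that case as well: replace the entropy by the variance, for which \eqref{lsi} follows from the Gaussian Poincar\'e inequality.
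\end{itemize}

\section{Proofs}

We begin by writing invariance as a matrix identity. This is a form of \cite[Lemma 1]{LNP} and \cite[Lemma 3]{GM}, and we include the computation.

\begin{lem}\label{lemInv}
Let $M=S^{1/2}AS^{-1/2}$. Then $L'_{A,D}\psi_\infty=0$ if and only if
\begin{equation}\label{inv}
M+M^T=-2S^{1/2}DS^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Set $W=M+S^{1/2}DS^{1/2}$ and $y=S^{1/2}x$. As $\nabla\psi_\infty=-\psi_\infty Sx$,
\[
L'_{A,D}\psi_\infty=-\nabla\cdot\big(\psi_\infty(A+DS)x\big)=\big(y^TWy-\Tr W\big)\psi_\infty .
\]
This vanishes for all $y$ exactly when $W$ is antisymmetric, which is \eqref{inv}.
\end{proof}

The next lemma says that the spectrum of the drift can be prescribed.

\begin{lem}\label{lemShift}
Let $p$ be a real monic polynomial of degree $N$ whose roots have negative real parts. There is a matrix $A$ with characteristic polynomial $p$ such that
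\[
L'_{A,D}\psi_\infty=0\qquad\text{for}\qquad D=-\frac{\Tr A}{\lambda}\,vv^T\geq0 .
\]
\end{lem}

\begin{proof}
The real solutions of $p(\dd/\dd s)f=0$ decay exponentially, and form an $N$-dimensional subspace of $L^2(0,\infty)$. Differentiation acts on this space with characteristic polynomial $p$, since in the coordinates $f(0),\dots,f^{(N-1)}(0)$ it is the companion matrix of $p$.

Take an orthonormal basis of this space and write it as a column $F=(f_1,\dots,f_N)^T$. Multiplying $F$ by an orthogonal matrix, we may assume that $F(0)=av$ with $a\in\R$. Define $M$ by $F'=MF$, so that $M$ has characteristic polynomial $p$. Since $\int_0^\infty FF^T\,\dd s=I_N$,
\[
M+M^T=\int_0^\infty(FF^T)'\,\dd s=-F(0)F(0)^T=-a^2vv^T .
\]
Taking the trace gives $a^2=-2\Tr M$. Since $S^{1/2}vv^TS^{1/2}=\lambda vv^T$, identity \eqref{inv} holds for $A=S^{-1/2}MS^{1/2}$ and $D=\frac{a^2}{2\lambda}vv^T$.
\end{proof}

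\begin{proof}[Proof of Theorem \ref{thm1}]
Let $(A,D)\in\mathcal I(S)$. Summing the eigenvalues of $A$, then using the trace of \eqref{inv} and $S\leq\lambda I_N$, we get
\[
N\rho(A)\leq-\Tr A=\Tr(DS)\leq\lambda\Tr D\leq N\lambda .
\]
Conversely, Lemma \ref{lemShift} with $p(z)=(z+\lambda)^N$ gives a pair $(A,D)$ with $\sigma(A)=\{-\lambda\}$ and $D=Nvv^T$. It belongs to $\mathcal I(S)$, and $\rho(A)=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Lemma \ref{lemShift} to the polynomial with roots
\[
z_k=-\lambda+\frac{i\pi}{\tau}(N+1-2k),\qquad k=1,\dots,N,
\]
which is real because $\bar z_k=z_{N+1-k}$. The roots sum to $-N\lambda$, so $D=Nvv^T$ and $(A,D)\in\mathcal I(S)$. They are distinct, so $A$ is diagonalizable. They all satisfy $e^{\tau z_k}=\eta e^{-\lambda\tau}$ with $\eta=(-1)^{N-1}$, so $e^{\tau A}=\eta e^{-\lambda\tau}I_N$.

Let $h_t=e^{tL^*_{A,D}}h$, where by homogeneity we assume $\int h\,\dd\psi_\infty=1$, and let $n=\lfloor t/\tau\rfloor$. By \eqref{kernel}, conditionally on $X_0=x$,
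\[
\eta^nX_{n\tau}\sim\mathcal N\big(e^{-\lambda n\tau}x,\ (1-e^{-2\lambda n\tau})S^{-1}\big).
\]
By \eqref{kernel} again, this is the transition at time $n\tau$ of the reversible OUP with drift $-\lambda I_N$ and diffusion matrix $\lambda S^{-1}$, to which \eqref{lsi} applies with $r=\lambda$. The sign $\eta^n$ has no effect on the entropy, since $\psi_\infty$ is even. Therefore
\[
\ent(h_t)\leq\ent(h_{n\tau})\leq e^{-2\lambda n\tau}\ent(h)\leq e^{-2\lambda(t-\tau)}\ent(h),
\]
which is \eqref{decay}.

To bound the drift, note that $M=S^{1/2}AS^{-1/2}$ satisfies $M+M^T=-2N\lambda vv^T$ by \eqref{inv}. Hence
\[
\|M\|_F^2=\frac12\|M+M^T\|_F^2-\sum_{k=1}^Nz_k^2
=(2N^2-N)\lambda^2+\frac{\pi^2}{3\tau^2}N(N^2-1),
\]
and the bound in \eqref{period} follows from $\|A\|_F\leq\sqrt{\lambda/\mu}\,\|M\|_F$.

Finally, take $\tau=1/(2\lambda)$. Then $\|A\|_F^2\leq(2+4\pi^2/3)N^3\lambda^3/\mu\leq16N^3\lambda^3/\mu$. By \eqref{decay}, and by \eqref{lsi} for the diffusion matrix $I_N\geq\mu S^{-1}$, the left side of \eqref{warm} is at most
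\[
e^{1-2\mu t_0}\,e^{-2\lambda(t-t_0)}\ent(h).
\]
We conclude with the inequality $e^{1-u}\leq1/u$, valid for $u>0$.
\end{proof}

The construction is explicit. One orthonormalizes the elementary solutions of $p(\dd/\dd s)f=0$, applies a reflection to align $F(0)$ with $v$, and reads $M$ from $F'=MF$. The process itself has a simple description. For a real two-sided Brownian motion $B$,
\[
Y_t=\int_{-\infty}^tF(t-s)\,\dd B_s
\]
is a standard Gaussian vector by It\^o's isometry, and it solves $\dd Y_t=MY_t\,\dd t+F(0)\,\dd B_t$. The stationary OUP is $S^{-1/2}Y_t$: it records $N$ orthonormal coefficients of the past of the noise.

For $p(z)=(z+\lambda)^N$ one can use the Laguerre functions $\sqrt{2\lambda}\,e^{-\lambda s}L_k(2\lambda s)$, $0\leq k<N$. Before the reflection, this gives
\[
M=-\lambda\begin{pmatrix}1&&&\\2&1&&\\ \vdots&\ddots&\ddots&\\2&\cdots&2&1\end{pmatrix},
\qquad M+M^T=-2\lambda\,\mathbf 1\mathbf 1^T,\qquad \mathbf 1=(1,\dots,1)^T .
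\]
Thus the maximizer of Theorem \ref{thm1} can also be checked at sight: it is $A=S^{-1/2}OMO^TS^{1/2}$, for any orthogonal $O$ with $O\mathbf 1=\sqrt N\,v$. This is the rank-one analogue of the triangular matrices of \cite{ZMSZ}, written in the coordinates that \cite{GM} use for their second theorem. For $N\geq2$ it is not diagonalizable, so its exponential carries a polynomial prefactor. The drift of Theorem \ref{thm2} is also a maximizer and has no such defect.

\section{Illustration in dimension two}

Take the example of \cite[Section 4]{GM}, namely $S=\operatorname{diag}(\varepsilon,1)$ with $0<\varepsilon<1$, so that $\lambda=1$. For $D=\operatorname{diag}(0,2)$, the solutions of \eqref{inv} are
\[
M=\begin{pmatrix}0&\omega\\-\omega&-2\end{pmatrix},\qquad
A=\begin{pmatrix}0&\omega/\sqrt\varepsilon\\-\omega\sqrt\varepsilon&-2\end{pmatrix},\qquad\omega\in\R,
\]
with characteristic polynomial $(z+1)^2+\omega^2-1$. The drift in the proof of Theorem \ref{thm1} is the critically damped one, $\omega^2=1$. That of Theorem \ref{thm2} has $\omega^2=1+\pi^2/\tau^2$, and then
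\[
e^{tA}=e^{-t}\Big(\cos\frac{\pi t}\tau\,I_2+\frac\tau\pi\sin\frac{\pi t}\tau\,(A+I_2)\Big).
\]
After half a turn, at time $\tau$, we obtain in law
\[
X_\tau=-e^{-\tau}X_0+\sqrt{1-e^{-2\tau}}\,Z,
\]
with $Z\sim\psi_\infty$ independent of $X_0$. Both coordinates have been refreshed at rate $1$, although only the second one receives noise.

In the plane this periodicity is automatic as soon as the eigenvalues are not real, and it is visible in the formula for $\|e^{tA}\|$ given in \cite{GM}. In higher dimension it requires commensurable frequencies, which Lemma \ref{lemShift} allows us to choose.

\end{document}
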